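\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pA}{\textsf{Player~A}}
\newcommand{\pB}{\textsf{Player~B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\dist}{\operatorname{dist}}

\title{Minkowski Games with Non-Convex Targets:\\ Blackwell Approachability Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Minkowski game, two players take turns to translate a point of $\R^d$. We ask whether the first player can keep this point within bounded, or within sublinear, distance of a given cone. The first objective extends the boundedness games of Le Roux, Pauly and Raskin. The second is Blackwell's approachability.

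We classify both problems by the number of convex polyhedral pieces of the target. They are coNP-complete for one piece, EXPTIME-complete for two, and undecidable for three. For two pieces we give an exact geometric criterion. Undecidability also holds in Blackwell's original model of finite matrix games, for approachability and for weak approachability, even when the target is one fixed union of three boxes in $\R^{13}$.
\end{abstract}

\section{Introduction}

\paragraph{Minkowski games with a target}
Le Roux, Pauly and Raskin~\cite{LPR} introduced the following game. \pA\ (he) and \pB\ (she) own finite families $\cA$ and $\cB$ of subsets of $\R^d$, called moves. In each round he names some $A\in\cA$, she picks $a\in A$ and names some $B\in\cB$, and he picks $b\in B$. The position is then translated by $a+b$.

They obtained two contrasting results. Whether \pA\ can keep the position bounded is determined by a separating hyperplane, and is coNP-complete for polytopic moves. Whether he can keep it inside a given polytope is undecidable. The second result needs positions of unlimited precision, since it stores a counter value $k$ as $2^{-k}$. This leaves open whether safety becomes tractable once bounded errors are forgiven.

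To make the question precise, let $C$ be a finite union of convex polyhedral cones, and let $x_n$ be the position after $n$ rounds. We study two objectives for \pA:
\[
\text{\emph{relative boundedness}:}\ \ \sup_n \dist(x_n,C)<\infty,
\qquad
\text{\emph{approachability}:}\ \ \dist(x_n/n,C)\to 0 .
\]
For $C=\{0\}$, the first is the boundedness game of~\cite{LPR}. The second is the objective introduced by Blackwell~\cite{Bla} for repeated games with vector payoffs.

\paragraph{Results}
The number of convex pieces of the target governs both problems.

\begin{theorem}\label{thm:main}
Let the target be a union of $k$ convex polyhedral cones.
\begin{enumerate}
\item In Minkowski games, deciding whether \pA\ wins is coNP-complete for $k=1$, EXPTIME-complete for $k=2$, and undecidable for $k=3$. This holds for both objectives, and the lower bounds hold for one-sided games.
\item In Blackwell's matrix games, approachability is decidable and EXPTIME-hard for $k=2$. For $k=3$, approachability and weak approachability are undecidable.
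\end{enumerate}
For approachability and weak approachability, cones may be replaced by polytopes.
\end{theorem}

The undecidability result (Theorem~\ref{thm:undec}) uses a fixed target in $\R^{13}$ and finite sets of integer vectors as moves. It also has a wide gap: either \pA\ keeps the distance to the target bounded, or \pB\ makes it linear in time infinitely often. As a consequence, exact evaluation is undecidable for Hamilton--Jacobi equations with piecewise linear data (Corollary~\ref{cor:hj}).

For two pieces we extend Blackwell's criterion for convex sets (Theorem~\ref{thm:two}), and show that the two objectives have the same winner in Minkowski games. For one piece we answer a question of~\cite{LPR}: with the dimension as parameter, boundedness is co-W[2]-hard (Proposition~\ref{prop:one}).

\paragraph{Motivations and related works}
Blackwell~\cite{Bla} characterized the approachable convex sets and gave a sufficient condition for arbitrary closed sets. Hou~\cite{Hou} and Spinat~\cite{Spi} proved that a closed set is approachable exactly when some subset of it satisfies that condition. Vieille~\cite{Vie} characterized weak approachability through a differential game. Neither characterization is an algorithm. Mannor and Tsitsiklis~\cite{MT} proved NP-hardness for convex targets, including in a turn-based variant close to one-sided Minkowski games. As far as we know, decidability was open for non-convex targets. Theorem~\ref{thm:main} shows that no effective characterization exists.

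In controller synthesis, hyperplane separation solves games with convex objectives on finite graphs, namely multi-dimensional mean-payoff, energy and bounding games~\cite{CV,JLS,CJLS}. Velner~\cite{Vel} proved undecidability for Boolean combinations of mean-payoff conditions. His reduction encodes the control of a counter machine in the game graph. Our games have no control states, so both players have the same options in every round.

Several ingredients are borrowed. The convex approximation game comes from~\cite{LPR}. The matrix encoding of Post's problem and the squaring trick are classical~\cite{Pat,BC}. Forcing one buffer to be emptied into another is familiar from queueing networks~\cite{GK}, and zonotopes serve as invariants in balancing games~\cite{Bar}. Our lower bounds for one and two pieces draw on the geometric reductions of~\cite{GKR} and on the connectivity problems for Boolean formulas of~\cite{GKMP}.

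\paragraph{Structure of the paper}
Section~\ref{sec:prelim} defines the games, and Section~\ref{sec:aux} presents two auxiliary games. Section~\ref{sec:two} characterizes the winner for two pieces. Section~\ref{sec:cx} determines the complexity for one and two pieces. Section~\ref{sec:three} proves undecidability for three. Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Cones}
We write $|\cdot|$ for the Euclidean norm, $\dist$ for the associated distance, and $\CH$ for the convex hull. The \emph{polar} of a set $C$ is $C^\circ=\{u\mid \forall x\in C,\ u\cdot x\le 0\}$. A closed convex cone $C$ satisfies $C^{\circ\circ}=C$ and
\begin{equation}\label{eq:polar}
\dist(x,C^\circ)=\max\{u\cdot x\mid u\in C,\ |u|\le 1\}.
\end{equation}
A \emph{piece} is a cone given by finitely many non-strict homogeneous rational linear inequalities. Any two pieces satisfy $(C_1\cap C_2)^\circ=C_1^\circ+C_2^\circ$. A \emph{target} is a finite union of pieces.

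\paragraph{Minkowski games}
A move is a non-empty finite set of rational vectors, or the convex hull of such a set. In both cases it is given by its \emph{listed vectors}, written in binary. Plays start at $x_0=0$, and strategies may depend on all earlier choices. The game $\langle\cA,\cB\rangle$ is \emph{one-sided} if $\cB=\{\{0\}\}$. \pA\ \emph{wins} if he has a strategy all of whose plays satisfy the objective. We let $\rho>0$ bound the length of the displacement in one round.

\paragraph{Matrix games}
Blackwell's model is a finite matrix with entries in $\mathbb{Q}^d$. In each round \pA\ picks a row and \pB\ picks a column, simultaneously and possibly at random. Both choices are revealed, and the corresponding entry is added to the position.

A closed set $C$ is \emph{approachable} if \pA\ has a strategy with the following property. For every $\varepsilon>0$ there is $N$ such that, against every strategy of \pB, the probability that $\dist(x_n/n,C)>\varepsilon$ for some $n\ge N$ is at most $\varepsilon$. The set is \emph{weakly approachable} if, for every $\varepsilon>0$ and every sufficiently large $N$, he has a strategy ensuring $\dist(x_N/N,C)\le\varepsilon$ with probability at least $1-\varepsilon$.

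\paragraph{Polytopes as targets}
For approachability, cones and polytopes are interchangeable. A cone can be intersected with a box that contains all displacements. Conversely, we can add a coordinate that grows by $1$ in each round, and replace a polytope $S$ by the cone over $S\times\{1\}$. Both operations preserve the number of pieces.

\paragraph{Directional values}
For $u\in\R^d$, let $g(u)$ be the value of a single round in which \pA\ minimizes the inner product of the displacement with $u$. In a Minkowski game,
\[
g(u)=\min_{A\in\cA}\max_{a\in A}u\cdot a+\max_{B\in\cB}\min_{b\in B}u\cdot b .
\]
In a matrix game, $g(u)$ is the value in mixed strategies. In both models $g$ is continuous, positively homogeneous and semialgebraic.

A non-empty closed set $E$ is a \emph{B-set} if every $y\notin E$ has a nearest point $p\in E$ with $g(y-p)\le (y-p)\cdot p$.

\begin{theorem}[\cite{Bla,Hou,Spi}]\label{thm:bhs}
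In a matrix game every B-set is approachable, and every approachable closed set contains a compact B-set.
\end{theorem}

\section{Auxiliary games}\label{sec:aux}

The first auxiliary game lets \pA\ treat a finite move as if it were convex.

\begin{lemma}[Convex approximation game~\cite{LPR}]\label{lem:approx}
For every non-empty bounded $B\subseteq\R^d$ there is a constant $c_B$ with the following property. If points $v_1,v_2,\ldots\in\CH(B)$ are presented one at a time, then each $v_t$ can be answered at once by some $b_t\in B$ so that $|\sum_{t\le n}(v_t-b_t)|\le c_B$ for all $n$.
\end{lemma}
\begin{proof}
It is shown in~\cite{LPR} that $B+d\,\CH(B)=(d+1)\CH(B)$. Fix $r\in d\,\CH(B)$. By induction on $n$, we can keep $r+\sum_{t\le n}(v_t-b_t)$ in the bounded set $d\,\CH(B)$.
\end{proof}

In the second auxiliary game \pB\ plays alone.

\begin{definition}
An \emph{orthant game} consists of vectors $s_1,\ldots,s_5\in\mathbb{Z}^6$ and matrices $M_1,\ldots,M_5\in\mathbb{Z}^{6\times6}$. \pB\ wins if some product $M_{j_r}\cdots M_{j_1}s_{j_0}$, with $r\ge0$, has a negative coordinate.
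\end{definition}

\begin{lemma}\label{lem:orthant}
It is undecidable whether \pB\ wins a given orthant game.
\end{lemma}
\begin{proof}
Post's correspondence problem is undecidable for five pairs of words~\cite{Nea}, and we may take the alphabet to be $\{1,2\}$. Reading words as numerals in base $3$ is injective. For $p,q\in\mathbb{N}$ put
\[
\varphi(p,q)=\bigl(1,\ p,\ q,\ p^2,\ q^2,\ (p-q)^2-1\bigr).
\]
This vector has a negative coordinate exactly when $p=q$. Appending the $j$-th pair of words replaces $(p,q)$ by $(\alpha p+\beta,\gamma q+\delta)$, for some integers $\alpha,\beta,\gamma,\delta$. The coordinates of $\varphi$ generate the same additive group as $1,p,q,p^2,q^2,2pq$, so this substitution acts on $\varphi$ by an integer matrix $M_j$. Let $s_j$ be the value of $\varphi$ on the $j$-th pair. Then \pB\ wins exactly when the instance has a solution.
\end{proof}

\section{General results on two pieces}\label{sec:two}

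Fix two pieces $C_1$ and $C_2$, and put
\[
D=C_1\cap C_2,\qquad U=\{u\in D^\circ\mid g(u)>0\}.
\]
The set $U$ consists of the directions in which \pB\ can drive the position away from $D$. It turns out that a piece can cope with a connected component of $U$ either entirely or not at all. If it cannot, only part of the piece remains usable, and this part may fail on further components. The next definition describes this cascade on the polar side.

\begin{definition}
A closed convex cone $Q\subseteq D^\circ$ is \emph{saturated} if it contains every connected component of $U$ that it meets. We write $Q_i$ for the least saturated cone containing $C_i^\circ$.
\end{definition}

The cone $Q_i$ exists because $D^\circ$ is saturated, and so is any intersection of saturated cones.

\begin{theorem}\label{thm:two}
In both models, $C_1\cup C_2$ is approachable if and only if
\begin{equation}\label{eq:crit}
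U\cap Q_1\cap Q_2=\emptyset .
\end{equation}
In a Minkowski game, \eqref{eq:crit} also holds if and only if \pA\ wins for relative boundedness.
\end{theorem}
\begin{proof}
Relative boundedness implies approachability, which implies~\eqref{eq:crit} by Lemma~\ref{lem:nec} below. The converses are Lemmas~\ref{lem:suffM} and~\ref{lem:suffB}.
\end{proof}

For $C_1=C_2$ the criterion says that $g\le0$ on $C_1^\circ$, which is the known condition for convex targets. Our first lemma is a form of the Hou--Spinat theorem that covers both models.

\begin{lemma}\label{lem:locmax}
If a target $C$ is approachable, then there is a non-empty compact set $E\subseteq C$ such that $u\cdot p\ge g(u)$ whenever $p$ is a local maximizer of $x\mapsto u\cdot x$ on $E$.
\end{lemma}
\begin{proof}
The inequality is trivial for $u=0$, so let $u\ne0$. In a matrix game, let $E$ be the B-set given by Theorem~\ref{thm:bhs}. For small $t>0$, the point $p$ is the only nearest point of $E$ to $p+tu$, and the inequality follows.

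In a Minkowski game, fix a winning strategy. A \emph{history} is a finite play consistent with it, and the \emph{mean} of a history of $n\ge1$ rounds is $x_n/n$. Every history has arbitrarily long extensions all of whose own extensions have mean within $1/k$ of $C$. Otherwise some consistent play would have infinitely many means farther than $1/k$ from $C$. So we can choose histories $\pi_1,\pi_2,\ldots$, each extending the previous one, such that $\pi_k$ has this property and has at least $k$ rounds. Let $E_k$ be the closure of the set of means of the extensions of $\pi_k$. These sets are compact and decreasing, so $E=\bigcap_kE_k$ is a non-empty compact subset of $C$.

Suppose that $p$ is a local maximizer with $u\cdot p<g(u)$, and fix $\delta>0$. For each $k$, choose an extension of $\pi_k$, of length $n_k$, whose mean is within $1/k$ of $p$. Prolong it by $\lceil\delta n_k\rceil$ rounds in which \pB\ secures $u\cdot(a+b)\ge g(u)$. Along a subsequence, the new means converge to a point
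\[
q=\frac{p+\delta w}{1+\delta}\in E,\qquad\text{where } |w|\le\rho \text{ and } u\cdot w\ge g(u).
\]
Then $u\cdot q>u\cdot p$ and $|q-p|\le2\delta\rho$. For small $\delta$ this is a contradiction.
\end{proof}

\begin{lemma}\label{lem:nec}
If $C_1\cup C_2$ is approachable, then~\eqref{eq:crit} holds.
\end{lemma}
\begin{proof}
Take $E$ from Lemma~\ref{lem:locmax}, and put
\[
f_i(u)=\max\{u\cdot p\mid p\in(E\cap C_i)\cup\{0\}\},\qquad Q_i'=\{u\in D^\circ\mid f_i(u)=0\}.
\]
Then $Q_i'$ is a closed convex cone containing $C_i^\circ$.

Let $u\in U$ satisfy $f_i(u)>0$, and let $p\in E\cap C_i$ attain the maximum. Since $u\in D^\circ$, we have $p\notin D$, so $p$ lies outside the other piece. That piece is closed. Hence $p$ is a local maximizer on all of $E$, and $f_i(u)\ge g(u)$.

The continuous function $f_i/g$ on $U$ therefore takes its values in $\{0\}\cup[1,\infty)$. On each component it vanishes either everywhere or nowhere. So $Q_i'$ is saturated, and $Q_i\subseteq Q_i'$.

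Finally, let $u\in U$, and let $p$ be a global maximizer on $E$. Then $u\cdot p\ge g(u)>0$. Choosing $i$ with $p\in C_i$ gives $u\notin Q_i'$.
\end{proof}

For the converses, note that $D\subseteq Q_i^\circ\subseteq C_i$.

\begin{lemma}\label{lem:suffM}
If~\eqref{eq:crit} holds, then $Q_1^\circ\cup Q_2^\circ$ is a B-set. In a matrix game, $C_1\cup C_2$ is therefore approachable.
\end{lemma}
\begin{proof}
Let $y$ lie outside this set, let $p$ be a nearest point, and put $u=y-p$. For each $i$ with $p\in Q_i^\circ$, the point $p$ is the projection of $y$ on this convex cone, so $u\in Q_i$ and $u\cdot p=0$. We must show that $g(u)\le0$, that is, $u\notin U$.

If $p\in D$, then $u\in Q_1\cap Q_2$, and~\eqref{eq:crit} applies. Otherwise $p\in Q_i^\circ\setminus D$ for some $i$. Choose $v\in D^\circ$ with $v\cdot p>0$. If $u$ were in $U$, then for small $t>0$ the vector $u+tv$ would lie in the same component as $u$, and hence in $Q_i$. But $(u+tv)\cdot p>0$, which is impossible.
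\end{proof}

In Minkowski games we obtain a bounded distance by thickening the cones $Q_i^\circ$ with a large zonotope.

\paragraph{The arrangement}
Let $\mathcal H$ consist of the coordinate hyperplanes and of the hyperplanes orthogonal to the following vectors, whenever they are non-zero:
\begin{itemize}
\item $w-w'$ and $w+w'$, for all listed vectors $w,w'$;
\item the members of a finite generating set of $D$.
\end{itemize}
A \emph{cell} is a closed cone, of any dimension, of this arrangement. A \emph{ray} is a unit vector spanning a one-dimensional cell. Every cell is generated by its rays.

The order of the numbers $u\cdot w$ is constant on the relative interior of a cell, and so is the sign of each $u\cdot(w+w')$. This gives two properties of every cell.
\begin{description}
\item[(C1)] The function $g$ is linear on the cell, and does not take both positive and negative values there.
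\item[(C2)] \pA\ can play a round so that the displacement $v$ satisfies $u\cdot v\le g(u)$ for all $u$ in the cell simultaneously.
\end{description}
Each component of $U$ is a union of relative interiors of cells. So $Q_i$ is generated by $C_i^\circ$ and finitely many rays, and it is polyhedral.

\begin{lemma}\label{lem:suffB}
If~\eqref{eq:crit} holds in a Minkowski game, then \pA\ can keep the position within a constant distance of $C_1\cup C_2$.
\end{lemma}
\begin{proof}
Add hyperplanes to $\mathcal H$ so that $Q_1$ and $Q_2$, like $D^\circ$, are unions of cells. This preserves (C1) and (C2). Choose a normal $n_H$ for each $H\in\mathcal H$, and put $h(u)=\sum_H|n_H\cdot u|$. The function $h$ is linear on each cell. If some $H$ strictly separates two rays $r$ and $r'$, then $h(r)+h(r')>h(r+r')$. Fix $\lambda>0$ such that
\begin{equation}\label{eq:lambda}
\lambda\bigl(h(r)+h(r')-h(r+r')\bigr)\ge2\rho\qquad\text{for all such pairs.}
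\end{equation}
For $Q\in\{Q_1,Q_2,D^\circ\}$, let
\[
I(Q)=\{x\mid r\cdot x\le\lambda h(r)\text{ for all rays } r\in Q\}.
\]
Each $x\in I(Q)$ satisfies $u\cdot x\le\lambda h(u)$ for all $u\in Q$. By~\eqref{eq:polar}, the set $I(Q_i)$ lies within bounded distance of $Q_i^\circ\subseteq C_i$. It also contains $0$. So it suffices to show that \pA\ can remain in $I(Q_1)\cup I(Q_2)$.

Call a ray $r$ \emph{active} at $x$ if $r\cdot x>\lambda h(r)-\rho$. The constraint of an inactive ray cannot be violated within one round. If $x\in I(Q)$ and the rays $r,r'\in Q$ are active at $x$, then
\[
\lambda h(r)+\lambda h(r')-2\rho<(r+r')\cdot x\le\lambda h(r+r').
\]
By~\eqref{eq:lambda}, no hyperplane of $\mathcal H$ strictly separates $r$ from $r'$. Hence:
\begin{equation}\label{eq:cell}
\text{if $x\in I(Q)$, then the rays of $Q$ that are active at $x$ lie in a common cell.}
\end{equation}

Now let $x\in I(Q_1)$; the other case is symmetric. If $g(r)\le0$ for every active ray $r\in Q_1$, then \pA\ stays in $I(Q_1)$ by~\eqref{eq:cell} and (C2). Otherwise some active ray $r_0\in Q_1$ lies in $U$. Its component $\Gamma$ is contained in $Q_1$.

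\smallskip\noindent\textbf{Claim 1.} \emph{If a ray $r\in D^\circ$ shares a cell with $r_0$, then $r\in Q_1$.}

By (C1) we have $g(r)\ge0$, and $g$ is positive on the half-open segment $[r_0,r)$. This segment therefore lies in $\Gamma\subseteq Q_1$, and $Q_1$ is closed.

\smallskip\noindent\textbf{Claim 2.} \emph{We have $x\in I(D^\circ)$.}

The point $y=\lambda\sum_H\operatorname{sgn}(n_H\cdot r_0)\,n_H$ lies in $I(D^\circ)$ and satisfies $r_0\cdot y=\lambda h(r_0)$. So $r_0$ is active along the whole segment from $y$ to $x$. Suppose that $x\notin I(D^\circ)$, and let $y'$ be the last point of this segment in $I(D^\circ)$. Some ray $r\in D^\circ$ whose constraint is violated at $x$ is tight at $y'$. By~\eqref{eq:cell} applied at $y'$, it shares a cell with $r_0$. Claim~1 gives $r\in Q_1$, which contradicts $x\in I(Q_1)$.

\smallskip
By Claim~2, $x\in I(D^\circ)\subseteq I(Q_2)$. Every active ray $r\in Q_2$ shares a cell with $r_0$, by~\eqref{eq:cell} for $D^\circ$. So $r\in Q_1\cap Q_2$ by Claim~1, and $g(r)\le0$ by~\eqref{eq:crit}. Using (C2), \pA\ stays in $I(Q_2)$.
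\end{proof}

\section{Computational complexity for one and two pieces}\label{sec:cx}

By Theorem~\ref{thm:two}, the two objectives need not be distinguished in this section. In a one-sided game, $g(u)>0$ holds exactly when every move contains a vector $a$ with $u\cdot a>0$. Thus each move acts as a clause whose literals are strict linear inequalities in $u$.

\subsection{One piece}

\begin{proposition}\label{prop:one}
For Minkowski games with one piece, deciding whether \pA\ wins is coNP-complete. With the dimension $d$ as parameter, the problem is co-W[2]-hard, already for one-sided games with target $\{0\}$. Under the Exponential Time Hypothesis, it cannot be solved in time $f(d)L^{o(d)}$ on inputs of size $L$, for any computable $f$.
\end{proposition}
\begin{proof}
\pA\ fails to win exactly when $g(u)>0$ for some $u\in C^\circ$. To certify this, guess a listed vector $a_A$ in each $A\in\cA$, and a move $B\in\cB$. Then check by linear programming that some $u\in C^\circ$ satisfies $u\cdot(a_A+b)>0$ for all $A$ and all listed $b\in B$.

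For the lower bounds, consider the Hitting Set problem: given subsets of $\{1,\ldots,m\}$, decide whether some $k$ elements meet all of them. It is NP-hard and W[2]-hard in $k$, and it has no $f(k)L^{o(k)}$ algorithm under the hypothesis~\cite{CHKX}. Write $u=(t,p_1,q_1,\ldots,p_k,q_k)\in\R^{2k+1}$. For $i\le k$ and $j\le m$, define $w_{ij}$ by
\[
u\cdot w_{ij}=4jp_i-2q_i+(1-2j^2)t .
\]
Give \pA\ the move $\{w_{ij}\mid i\le k,\ j\in F\}$ for each input set $F$, and the move $\{-w_{ij},-w_{ij'}\}$ for all $i$ and all $j\ne j'$.

If $g(u)>0$, then for each $i$ at most one $j$ satisfies $u\cdot w_{ij}>0$, and these elements meet every $F$. Conversely, given a solution $j_1,\ldots,j_k$, take $t=1$, $p_i=j_i$ and $q_i=j_i^2$. Then $u\cdot w_{ij}=1-2(j-j_i)^2$, so $g(u)>0$.
\end{proof}

\subsection{Two pieces}

\begin{theorem}\label{thm:exp}
For Minkowski games with two pieces, deciding whether \pA\ wins is EXPTIME-complete, with hardness for one-sided games. In every fixed dimension it takes polynomial time. For matrix games with two pieces, approachability is decidable and EXPTIME-hard.
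\end{theorem}

The upper bounds come from running the cascade.

\begin{proof}[Proof of the upper bounds]
To compute $Q_i$, start from $C_i^\circ$. As long as the current cone meets a component of $U$ that has not yet been added, add that component and take the closed convex cone generated. Condition~\eqref{eq:crit} fails exactly when some component is added for both $i=1$ and $i=2$.

In a matrix game, $U$ is semialgebraic, so its components are finite in number and computable~\cite{BPR}. The closed convex cone generated by a set is its double polar, which is first-order definable. So the procedure is effective and terminates.

In a Minkowski game, $D$ has at most exponentially many generators, each of polynomial bit size. So the arrangement $\mathcal H$ defined before Lemma~\ref{lem:suffB} has exponentially many cells, and they can be enumerated in exponential time. The components of $U$ are read off from the incidences between cells. Adding a component amounts to adding the rays of its closure. Whether the current cone meets the relative interior of a cell is a linear program of exponential size. For fixed $d$, all these quantities are polynomial.
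\end{proof}

For hardness, connectivity in $U$ will carry information from place to place, and convex hulls will compute conjunctions.

\paragraph{Rule systems}
A \emph{rule system} has a number $m$ of bits and a finite set $V$ of states, some of which are \emph{axioms}. Each state $q$ has a set $J(q)\subseteq\{1,\ldots,m\}$ of \emph{free} bits. There is also a list of \emph{gates}. A gate is a triple $(a,b,c)$ of distinct states, with an optional guard $\xi_i=\beta$. Two gates share at most one state. The \emph{derivable} facts form the least subset of $\{0,1\}^m\times V$ with the following properties:
\begin{itemize}
\item it contains $(0,q)$ for every axiom $q$;
\item if it contains $(\xi,q)$, then it contains every $(\xi',q)$ such that $\xi'$ differs from $\xi$ only on $J(q)$;
\item if it contains $(\xi,a)$ and $(\xi,b)$, and $\xi$ satisfies the guard of a gate $(a,b,c)$, then it contains $(\xi,c)$.
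\end{itemize}
Finally, there is a \emph{goal} state $q_0$. It is not an axiom and has no free bits. It occurs in exactly one gate, which is unguarded and has $q_0$ in last position.

\begin{lemma}\label{lem:rules}
Deciding whether $(0,q_0)$ is derivable is EXPTIME-hard.
\end{lemma}
\begin{proof}
Consider programs over $m$ bits, all initially $0$. A control state accepts, rejects, idles, sets a bit, tests a bit, or branches existentially or universally to two successors. Acceptance is EXPTIME-hard, because alternating polynomial space equals EXPTIME~\cite{CKS}. Subdivide every control edge by two new idle states, and add a new idle initial state $q_0$.

Accepting states become axioms with all bits free. A universal branching from $c$ to $a$ and $b$ becomes the gate $(a,b,c)$. Every other control edge, from $c$ to $a$, becomes a gate $(a,t,c)$, where $t$ is a new axiom with all bits free that is used only in this gate. This gate has the guard $\xi_i=\beta$ in two cases: if the edge is the $\beta$-branch of a test of bit $i$, or if $c$ sets bit $i$ to $\beta$. In the second case we put $J(c)=\{i\}$. No other bits are free.

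The subdivision ensures that two gates share at most one state. On control states, the derivable facts are exactly the accepting configurations.
\end{proof}

\paragraph{A geometric picture}
Let $\Delta\subseteq\R^V$ be the simplex with the unit vectors $e_q$ as vertices, and let $\Pi=[0,1]^m\times\Delta$. For $\xi\in\{0,1\}^m$, we define two kinds of convex subsets of $\Pi$.
\begin{itemize}
\item The \emph{wire} of $(\xi,q)$ consists of the points $(\xi',e_q)\in\Pi$ such that $\xi'$ agrees with $\xi$ outside $J(q)$. It is \emph{live} if $(\xi,q)$ is derivable.
\item If $\xi$ satisfies the guard of a gate $(a,b,c)$, their \emph{link} is the segment from $(\xi,\frac12(e_a+e_b))$ to $(\xi,e_c)$. It is \emph{live} if $(\xi,c)$ is derivable.
\end{itemize}
Let $G$ be the union of all wires and links, and let $G_+$ be the union of the live ones. Distinct wires are disjoint. Since two gates share at most one state, a link meets other wires and links only at its endpoint $(\xi,e_c)$.

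\begin{lemma}\label{lem:dead}
A wire or link that is not live is disjoint from $\CH(G_+)$.
\end{lemma}
\begin{proof}
Every face $\Phi$ of $\Pi$ satisfies $\Phi\cap\CH(G_+)=\CH(\Phi\cap G_+)$. A wire that is not live is a face containing no point of $G_+$, which settles this case.

Now consider a link of $(a,b,c)$ at $\xi$ that is not live. It lies in the face $\Phi=\{\xi\}\times\CH\{e_a,e_b,e_c\}$. The set $\Phi\cap G$ consists of this link and the points $(\xi,e_a)$ and $(\xi,e_b)$. These two points are not both in $G_+$, since $(\xi,c)$ is not derivable. So $\CH(\Phi\cap G_+)$ contains at most one of them and nothing else.
\end{proof}

The set $G$ of points $(\xi,s)$ is defined by polynomially many clauses of non-strict linear inequalities:
\begin{enumerate}
\item the inequalities defining $\Pi$;
\item for each bit $i$, the clause $\xi_i\le0\ \vee\ \xi_i\ge1\ \vee\ \bigvee_{q:\,i\in J(q)}s_q\ge1$;
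\item for distinct states $p,q$ that lie in no common gate, the clause $s_p\le0\vee s_q\le0$;
\item for distinct states $p,q$ of a gate $(a,b,c)$, the clauses $s_p\le0\vee s_q\le0\vee\psi$, where $\psi$ ranges over the inequalities expressing $s_a=s_b$, $s_a+s_b+s_c=1$ and the guard.
\end{enumerate}
Indeed, the solutions in which $s$ is a vertex of $\Delta$ are the points of the wires. The other solutions are the remaining points of the links.

\paragraph{Defining the reduction}
Add a coordinate $y$ and the clauses $y\le0$ and $y\ge0$, so that $G$ lies at height $y=0$. Add also a homogenizing coordinate $\tau$, and write $u=(\tau,\xi,s,y)$. We describe cones by their sections at $\tau=1$.

Let $\Pi'=\{v\ge0\mid\sum_iv_i\le m+1\}$, a simplex in the space of the $(\xi,s)$ that contains $\Pi$. Put
\begin{align*}
P_1&=\CH\bigl(\{(0,e_q,0)\mid q\text{ is an axiom}\}\cup(\Pi'\times\{1\})\bigr),\\
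P_2&=\CH\bigl(\{(0,e_{q_0},0)\}\cup(\Pi'\times\{-1\})\bigr).
\end{align*}
Let $C_i$ be the polar of $\{1\}\times P_i$. It is given by polynomially many inequalities. The section of $C_i^\circ$ is $P_i$, and the section of $D^\circ=C_1^\circ+C_2^\circ$ is $\Pi'\times[-1,1]$.

The game is one-sided. Each clause $\bigvee_l\alpha_l\cdot(\xi,s,y)\ge\beta_l$ gives \pA\ the move consisting of the vectors $(\varepsilon-\beta_l,\alpha_l)$, for a small $\varepsilon>0$. The section of $U$ then consists of the points of $\Pi'\times[-1,1]$ that satisfy every clause with an error smaller than $\varepsilon$. In particular it contains $G$.

To choose $\varepsilon$ we use two standard consequences of the size bounds for linear programming~\cite[Chapter~10]{Sch}.
\begin{itemize}
\item Disjoint polytopes in $\R^d$ whose vertices have bit size at most $L$ are at distance at least $2^{-\mathrm{poly}(d,L)}$, however many vertices they have.
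\item If a point satisfies a system of inequalities of bit size $L$ up to an error $\varepsilon\le2^{-\mathrm{poly}(L)}$, then there is an exact solution within distance $2^{\mathrm{poly}(L)}\varepsilon$ of it.
\end{itemize}
We can therefore compute $\eta>0$ and then $\varepsilon>0$, both of polynomial bit size, with two properties. First, any two disjoint polytopes with half-integral vertices in $\Pi'\times[-1,1]$ are at distance more than $3\eta$. Second, every point of the section of $U$ is within $\eta$ of $G$.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:exp}]
We show that~\eqref{eq:crit} fails exactly when $(0,q_0)$ is derivable. We work at $\tau=1$ throughout.

The cone $Q_1$ contains $(\xi,e_q,0)$ for every derivable fact $(\xi,q)$, by induction on derivations. It contains the points of the axioms. It contains every wire or link that it meets, because these are connected subsets of $U$. If it contains the two premises of a gate, it contains their midpoint, and hence the link and the conclusion. So if $(0,q_0)$ is derivable, then $(0,e_{q_0},0)\in U\cap Q_1\cap Q_2$.

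Suppose now that $(0,q_0)$ is not derivable. Let $L_0$ be the link ending at $(0,e_{q_0},0)$, and put
\[
R_1=\CH(P_1\cup G_+),\qquad R_2=\CH(P_2\cup L_0).
\]
At height $0$, these polytopes reduce to $\CH(G_+)$ and to $L_0$ respectively. By Lemma~\ref{lem:dead} and the conditions on $q_0$, every wire or link is either contained in $R_i$ or disjoint from it, and none is contained in both. In the disjoint case the distance exceeds $3\eta$.

Every point of $U$ is thus at distance either at most $\eta$ or more than $2\eta$ from $R_i$. So the points of $\Pi'\times[-1,1]$ within $\eta$ of $R_i$ form the section of a saturated cone, and this cone contains $Q_i$. A point of $U\cap Q_1\cap Q_2$ would be within $\eta$ of some wire or link, which would then be within $2\eta$ of both $R_1$ and $R_2$, and so contained in both. Hence~\eqref{eq:crit} holds.

For matrix games, take the moves $A\in\cA$ as rows and the pairs $(A',a)$ with $a\in A'$ as columns. The entry is $a$ if $A=A'$, and $0$ otherwise. If every move has a vector with $u\cdot a>0$, then \pB\ gets a positive value by mixing these columns. If some move has none, \pA\ plays that row. So this matrix game has the same set $U$, and Theorem~\ref{thm:two} gives the same answer for it.
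\end{proof}

\section{Undecidability for three pieces}\label{sec:three}

Write the points of $\R^{13}$ as $(X,Y,z)$, with two \emph{registers} $X,Y\in\R^6$ and a scalar $z$. Our target is
\[
Z=\{(X,Y,z)\mid X\ge0,\ \ Y\ge0,\ \ z>0\Rightarrow X=0,\ \ z<0\Rightarrow Y=0\}.
\]
It is the union of the three pieces
\[
\R^6_{\ge0}\times\{0\}\times\R_{\le0},\qquad
\R^6_{\ge0}\times\R^6_{\ge0}\times\{0\},\qquad
\{0\}\times\R^6_{\ge0}\times\R_{\ge0}.
\]

\begin{theorem}\label{thm:undec}
From an orthant game one can compute a one-sided Minkowski game and a matrix game, both with vectors in $\mathbb{Z}^{13}$, each of which has the following properties.
\begin{enumerate}
\item If \pB\ loses the orthant game, then \pA\ has a deterministic strategy that keeps every $x_n$ within a constant distance of $Z$.
\item If \pB\ wins the orthant game, then for some $\varepsilon>0$ she can enforce $\limsup_n\dist(x_n/n,Z)\ge\varepsilon$ on every play. For every sufficiently large $N$, she can also enforce $\dist(x_N/N,Z)\ge\varepsilon$.
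\end{enumerate}
The matrix has twelve columns and a fixed number of rows.
\end{theorem}

Together with Lemma~\ref{lem:orthant}, this proves the remaining parts of Theorem~\ref{thm:main}. After scaling the vectors into $[-1,1]^{13}$, we may replace $Z$ by the fixed compact set $Z\cap[-1,1]^{13}$, which is a union of three boxes.

\paragraph{Defining the reduction}
We first use a game in which $\cA=\{\{0\}\}$, so that \pB\ names a move and \pA\ picks a vector from it. Let $e_1,\ldots,e_6$ be the unit vectors of $\R^6$. The family $\cB$ consists of twelve moves, where $j$ ranges from $1$ to $5$:
\begin{align*}
\mathsf{Load}_j&=\{(s_j,0,0),\ (0,s_j,0)\},\\
\mathsf{Apply}_j&=\{(-e_i,M_je_i,0)\mid i\le6\}\cup\{(0,0,1)\},\\
\mathsf{Return}&=\{(e_i,-e_i,0)\mid i\le6\}\cup\{(0,0,-1)\},\\
\mathsf{Wait}&=\{0\}.
\end{align*}

Under $\mathsf{Apply}_j$, \pA\ must either send part of $X$ through $M_j$ into $Y$, or increase $z$. The target allows $z>0$ only when $X$ is empty. So by repeating this move, \pB\ forces him to apply $M_j$ to the whole register. She may also interrupt and interleave her moves, but this only produces non-negative combinations of products from the orthant game.

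\paragraph{Correctness of the reduction}
We treat the two cases in turn.

\begin{lemma}\label{lem:yes}
If \pB\ loses the orthant game, then \pA\ can keep the position within a constant distance of $Z$.
\end{lemma}
\begin{proof}
Let $K$ be the convex cone generated by all products $M_{j_r}\cdots M_{j_1}s_{j_0}$. Then $K\subseteq\R^6_{\ge0}$, $s_j\in K$ and $M_jK\subseteq K$. First allow \pA\ to answer a move $B$ by any point of $\CH(B)$. We show that he can stay in $Z\cap(K\times K\times\R)$.

Under $\mathsf{Load}_j$, he adds $s_j$ to $X$ if $z\le0$, and to $Y$ otherwise. Under $\mathsf{Apply}_j$, he has a total weight of $1$ to distribute among the vectors of the move. He spends it on the following steps, in order, until it runs out.
\begin{enumerate}
\item If $z<0$, raise $z$ to $0$.
\item Replace $(X,Y)$ by $((1-\theta)X,\ Y+\theta M_jX)$, with $\theta\in[0,1]$ as large as possible. This takes weight $\theta X_i\ge0$ on the vector $(-e_i,M_je_i,0)$, for each $i$.
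\item Raise $z$.
\end{enumerate}
During step~1 we have $Y=0$. Step~2 changes the position only if $X\ne0$, and in that case $z=0$. During step~3 we have $X=0$ and $z\ge0$. Both registers remain in $K$, so the invariant is preserved. Under $\mathsf{Return}$ he acts symmetrically, exchanging the registers, reversing the sign of $z$, and using the identity matrix in place of $M_j$.

In the actual game he simulates this strategy and rounds his answers by Lemma~\ref{lem:approx}, separately for each $B\in\cB$. The actual position then differs from the simulated one by at most $\sum_{B\in\cB}c_B$.
\end{proof}

\begin{lemma}\label{lem:no}
If \pB\ wins the orthant game, then the second property of Theorem~\ref{thm:undec} holds.
\end{lemma}
\begin{proof}
Suppose that $M_{j_r}\cdots M_{j_1}s_{j_0}$ has a negative coordinate. Let $B_1,\ldots,B_\ell$ be the sequence of moves
\[
\mathsf{Load}_{j_0},\ \mathsf{Return},\ \mathsf{Apply}_{j_1},\ \mathsf{Return},\ \ldots,\ \mathsf{Apply}_{j_r},\ \mathsf{Return}.
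\]
Let $R$ be an integer that bounds the $\ell_1$-norm of all listed vectors. Put $T_i=1+R(T_1+\cdots+T_{i-1})$, so that $T_1=1$, and let $T=T_1+\cdots+T_\ell$. A \emph{trace} is a sequence $p_0,\ldots,p_\ell$ with $p_0=0$ and $p_i\in p_{i-1}+T_i\,\CH(B_i)$. Note that $\|p_{i-1}\|_1<T_i$.

\smallskip\noindent\textbf{Claim.} \emph{No trace lies entirely in $Z$.}

Suppose that one does. Consider a step with $B_i=\mathsf{Apply}_j$, and write $p_{i-1}=(X,Y,z)$. For some $\xi\ge0$ we have
\[
p_i=\bigl(X-\xi,\ \ Y+M_j\xi,\ \ z+T_i-\|\xi\|_1\bigr).
\]
Since $p_i\in Z$, we have $\xi\le X$. The last coordinate of $p_i$ is then at least $T_i-|z|-\|X\|_1>0$. By the definition of $Z$, this forces $\xi=X$. So the step turns the registers $(X,Y)$ into $(0,Y+M_jX)$. In the same way, a $\mathsf{Return}$ step turns $(X,Y)$ into $(X+Y,0)$.

The registers of $p_1$ add up to $s_{j_0}$, so those of $p_2$ are $(s_{j_0},0)$. By induction, the first register of $p_\ell$ is $M_{j_r}\cdots M_{j_1}s_{j_0}$. This contradicts $p_\ell\in Z$, and proves the claim.

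\smallskip
The set of traces is compact and $Z$ is closed. So there is $\eta>0$ such that every trace contains a point at distance at least $\eta$ from $Z$.

Now let the position be $x$ after $t$ rounds, and let $n\ge1$. Suppose that \pB\ plays $B_1$ for $nT_1$ rounds, then $B_2$ for $nT_2$ rounds, and so on. Whatever \pA\ does, the displacements from $x$ at the ends of these phases, divided by $n$, form a trace. Since $Z$ is a cone, some phase ends at distance at least $\eta n-|x|\ge\eta n-Rt$ from $Z$.

Choose $n\ge\max(t,2Rt/\eta)$. The distance is then at least $\eta n/2$, at a time no later than $n(T+1)$. By repeating this schedule forever, with larger and larger $n$, she obtains
\[
\limsup_n\dist(x_n/n,Z)\ge\varepsilon:=\frac{\eta}{2(T+1)}.
\]
Given a horizon $N\ge T$, she starts the schedule at time $0$ with $n=\lfloor N/T\rfloor$. As soon as the distance to $Z$ reaches $\eta n$, she plays $\mathsf{Wait}$ until time $N$. The final distance is at least $\eta n\ge\eta N/(2T)\ge\varepsilon N$.
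\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
It remains to change the order of play. A \emph{selection} is a function $f$ on $\cB$ such that $f(B)\in B$ for every $B$. The matrix game has the selections as rows, the members of $\cB$ as columns, and $f(B)$ as entry. The one-sided Minkowski game gives \pA\ the move $\{f(B)\mid B\in\cB\}$ for each selection $f$.

In both games, \pA\ plays the selection that lists the answers he would currently give in Lemma~\ref{lem:yes}. In the one-sided game, he reads the vector picked by \pB\ as any move $B$ that produces it. The strategies of Lemma~\ref{lem:no} work against every sequence of answers. So they also apply to both games, even if \pA\ randomizes.
\end{proof}

\paragraph{Continuous time}
Hopf's formulas~\cite{Hop} solve $\partial_t\phi=H(\nabla\phi)$ by a finite-dimensional optimization when $H$ or the initial datum is convex. Let $\phi_0$ be the $\ell_\infty$-distance to $Z$. It is the minimum of three convex piecewise linear functions.

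\begin{corollary}\label{cor:hj}
Given a piecewise linear function $H\colon\R^{13}\to\R$ with integer coefficients, it is undecidable whether the viscosity solution of $\partial_t\phi=H(\nabla\phi)$ with $\phi(\cdot,0)=\phi_0$ satisfies $\phi(0,1)=0$.
\end{corollary}
\begin{proof}
Take $H(u)=\max_{B\in\cB}\min_{b\in B}u\cdot b$. The scheme $(S_\tau\psi)(x)=\max_{B\in\cB}\min_{b\in B}\psi(x+\tau b)$ is monotone, commutes with adding constants, and is consistent with the equation. By the convergence theorem for such schemes~\cite{BS}, $(S_{1/N}^N\phi_0)(0)$ tends to $\phi(0,1)$. That theorem assumes bounded data. By finite speed of propagation, however, truncating $\phi_0$ at a high level changes neither quantity.

Now $(S_{1/N}^N\phi_0)(0)$ is the value of the $N$-round game with final cost $\phi_0(x_N/N)$. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, its limit is $0$ exactly when \pB\ loses the orthant game.
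\end{proof}

\section{Open questions}\label{sec:open}

The number of pieces in Theorem~\ref{thm:undec} is optimal for approachability and for relative boundedness, but we have not optimized the dimension. What is the least dimension in which approachability of a finite union of polytopes is undecidable? In particular, is the planar case decidable?

Theorem~\ref{thm:two} does not cover weak approachability. Is weak approachability decidable for two pieces? For approachability in matrix games with two pieces, we also do not know whether the EXPTIME lower bound is tight.

Finally, relative boundedness and approachability have the same winner in Minkowski games with two pieces, and also in all the games of Section~\ref{sec:three}. Does this hold for every polyhedral target?

\end{document}
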